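# Sharp dimension bounds for wiggly metric continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azzam proved that a compact connected metric space whose geodesic deviation $\beta'$ exceeds $\beta$ in every small ball has Hausdorff dimension at least $1+c\beta^2$. We prove the optimal bound $1+c\beta$. For the Bishop–Tyson deviation we improve his bound $1+c\beta^4$ to the optimal bound $1+c\beta/\log(1/\beta)$. We extend both results to spaces that are wiggly only at a positive proportion of scales, which may depend on the point. The method also gives an endpoint traveling salesman inequality in arbitrary metric spaces, which proves a conjecture of David and Schul.

## 1. Introduction

A *continuum* is a compact connected metric space with more than one point. We regard separable metric spaces as subsets of $\ell^\infty$, with norm $|\cdot|$. Open and closed balls in $\ell^\infty$ are written $B$ and $\bar B$, and their intersections with $X$ are written $B_X$ and $\bar B_X$. A set is *$\delta$-separated* if distinct points are at distance at least $\delta$. Hausdorff dimension is denoted by $\dim$.

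The *excess* of a finite sequence is
$$\operatorname{ex}(y_0,\dots,y_n)=\sum_{i=1}^n|y_i-y_{i-1}|-|y_0-y_n|.$$
Azzam [A] studied two measures of how far $X$ is from a geodesic inside a ball:
$$\beta'(x,r)=\inf_s\frac{\ell(s)-|s(0)-s(1)|+\sup_{z\in B_X(x,r)}\operatorname{dist}(z,s([0,1]))}{|s(0)-s(1)|},$$
$$\hat\beta(x,r)=\inf_{y_0,\dots,y_n}\frac{\operatorname{ex}(y_0,\dots,y_n)+\sup_{z\in B_X(x,r)}\min_{1\le i\le n}|z-y_i|}{|y_0-y_n|}.$$
The first infimum is over curves $s:[0,1]\to B(x,r)$, and $\ell(s)$ is the length of $s$. The second is over finite sequences in $B_X(x,r)$. The quantity $\hat\beta$ is due to Bishop and Tyson [BT].

### Previous results

Bishop and Jones [BJ] proved that a planar continuum whose Jones numbers exceed $\beta$ in all small balls has dimension at least $1+c\beta^2$. Graczyk, Jones and Mihalache [GJM] extended this to continua in $\mathbb R^d$ that are non-flat only on average over scales.

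For metric continua, Azzam [A] proved that $\beta'>\beta$ in all small balls implies $\dim X\ge1+c\beta^2$. He deduced that $\hat\beta>\beta$ in all small balls implies $\dim X\ge1+c\beta^4$, answering a question of [BT]. He remarked that the quadratic dependence might be improvable. I know of no later improvement of either exponent.

### New results

**Theorem 1.** Let $X$ be a continuum, $r_0>0$ and $0<\beta\le1$.

(a) If $\beta'(x,r)>\beta$ for all $x\in X$ and $0<r<r_0$, then
$$\dim X\ge1+\frac{\beta}{3400}.$$

(b) If $\hat\beta(x,r)>\beta$ for all $x\in X$ and $0<r<r_0$, then
$$\dim X\ge1+\frac{\beta}{580\log(168/\beta)}.$$

(c) As $\beta\to0$, both lower bounds for $\dim X-1$ are optimal up to an absolute factor.

The uniformity in the hypothesis can be dropped.

**Theorem 2.** There is an absolute constant $c>0$ with the following property. Let $X$ be a continuum and $0<\beta,\theta\le1$. Suppose that for each $x\in X$ the set $\{n\in\mathbb N:\beta'(x,2^{-n})>\beta\}$ has lower density at least $\theta$. Then
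$$\dim X\ge1+c\,\theta\beta.$$
With $\hat\beta$ in place of $\beta'$, the conclusion is $\dim X\ge1+c\,\theta\beta/\log(2/\beta)$.

We treat $\beta'$ and $\hat\beta$ together. For a finite nonempty set $G$, let $e(G)$ be the least excess of an ordering of $G$. For an integer $k\ge3$, put
$$b_k(x,r)=\frac1r\sup\{e(G):G\subset\bar B_X(x,r),\ 1\le\#G\le k\}.$$

**Theorem 3.** Let $X$ be a connected metric space with $\mathcal H^1(X)<\infty$. Let $A\ge1$, and let $X_n\subset X$ be $2^{-n}$-separated for each $n\in\mathbb Z$. For $k\ge3$ and $0<\lambda\le1$,
$$\sum_{n\in\mathbb Z}2^{-n}\,\#\{x\in X_n:b_k(x,A2^{-n})>\lambda\}\le\frac{C\log(Ak)}{\lambda}\,\mathcal H^1(X),\tag{1}$$
where $C$ is absolute. Consequently, for every $p>2$,
$$\sum_{n\in\mathbb Z}\sum_{x\in X_n}b_3(x,A2^{-n})^{p/2}\,2^{-n}\le C_{p,A}\,\mathcal H^1(X).\tag{2}$$

The number $b_3^{1/2}$ is the metric beta number $\beta_\infty$ of David and Schul. They proved (2) for doubling $X$, with a constant depending on the doubling constant [DS, Theorem A]. In the remark following that theorem they conjectured that doubling is unnecessary. Theorem 3 proves this conjecture. At $p=2$, inequality (2) fails by an example of Schul (see [DS]), and (1) with $k=3$ is its weak-type substitute.

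### Method

We maximize the Steiner length of a finite subset of $X$, minus a price $\varepsilon$ for each point used. Non-flat balls force this maximum to increase when the price is lowered.

The functional is modeled on the truncated variation of a real function [Ł]. Measuring connected sets by Steiner trees goes back to Menger and Choquet (see [S]). The passage from counting to dimension follows the scheme of [BJ, A], and the stopping times in Section 7 are in the spirit of [GJM]. The proofs use no results from these papers.

## 2. Comparing the deviations

By the triangle inequality, passing to a subsequence does not increase the excess. We use this fact repeatedly.

**Lemma 4.** Let $X$ be a continuum, $x\in X$, $0<r<\frac12\operatorname{diam}X$ and $0<\beta\le1$.

(a) If $\beta'(x,r)>\beta$, then $b_4(x,r)>\beta/6$.

(b) If $\hat\beta(x,r)>\beta$, then $b_k(x,r)>\beta/4$ for $k=\lceil12/\beta\rceil+1\le14/\beta$.

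*Proof.* By connectedness, $X$ contains points at every distance in $[0,r]$ from $x$.

(a) Segments centered at $x$ show that $\beta'(x,r)\le1/2$, so $\beta<1/2$. Suppose that $b_4(x,r)\le\beta/6$, and put $t=\beta r/6<r/12$. Let $H=\bar B_X(x,r)$. Choose $p,q\in H$ with $|p-q|=D:=\operatorname{diam}H\ge r$, and put $f(y)=|y-p|$. We claim that
$$|y-z|\le|f(y)-f(z)|+3t\qquad(y,z\in H).\tag{3}$$

Order $\{p,q,y,z\}$ with excess at most $t$ and with $p$ before $q$. Let $u_v$ be the arclength coordinate of $v$ along this polygonal path, normalized by $u_p=0$. Any two of these points satisfy
$$|v-w|\le|u_v-u_w|\le|v-w|+t.$$
Thus $u_q\ge D$ and $u_q-u_y\le D+t$, so $u_y\ge-t$. We may assume $u_y\le u_z$. Then $f(z)\ge u_z-t$ and $f(y)\le|u_y|\le u_y+2t$, which proves (3).

Put $h=3t/2$. In each coordinate $i$, use McShane's formula to define
$$g_i(u)=\inf_{y\in H}\big(y_i+h+|u-f(y)|\big).$$
This function is 1-Lipschitz, and (3) gives $|g_i(f(z))-z_i|\le h$ for $z\in H$. Let $s_i(u)$ be the point of $[x_i-r+h,\,x_i+r-h]$ nearest to $g_i(u)$. This interval meets $[z_i-h,z_i+h]$, so we still have $|s_i(f(z))-z_i|\le h$.

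Hence $s=(s_i):[0,D]\to B(x,r)$ is 1-Lipschitz and passes within $h$ of every point of $H$. Also $|s(0)-s(D)|\ge D-3t$. Therefore
$$\beta'(x,r)\le\frac{3t+3t/2}{r-3t}\le\frac{6t}r=\beta,$$
a contradiction.

(b) Suppose that $b_k(x,r)\le\beta/4$, and put $t=\beta r/4$. A $t$-separated set of $k$ points in $B_X(x,r)$ would have excess at least $(k-1)t-2r\ge r>t$ in every ordering. So a maximal $t$-separated set $G\subset B_X(x,r)$ containing $x$ has fewer than $k$ points, and it has an ordering of excess at most $t$.

Since $\operatorname{diam}G\ge r-t$, the endpoints of this ordering are at distance at least $r-2t\ge r/2$. Listing its first point twice, we get $\hat\beta(x,r)\le2t/(r/2)=\beta$, a contradiction. ∎

## 3. Penalized Steiner length

A *network* $T$ is a finite connected graph whose vertices have positions in $\ell^\infty$, not necessarily distinct. Each edge is drawn as a straight segment. Accidental intersections of edges do not count as connections. Let $|T|$ be the sum of the edge lengths, and let $\mu_T(U)$ be the length lying in a set $U$, counted with multiplicity. Subdividing edges changes neither quantity.

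A network *contains* $F$ if every point of $F$ is the position of a vertex. For finite nonempty $F$, let $S(F)$ be the infimum of $|T|$ over networks containing $F$. It suffices to consider trees, and $S$ is monotone under inclusion. Throughout, $F$ denotes a finite nonempty set.

If a tree $T$ contains $G$, and $p,q$ are vertices of $T$, then
$$e(G)\le2\big(|T|-|p-q|\big).\tag{4}$$
Indeed, there is a walk from $p$ to $q$ that uses each edge of the path joining them once and every other edge twice. It visits all of $G$ and has length at most $2|T|-|p-q|$.

For a connected, totally bounded $X\subset\ell^\infty$ and $\varepsilon>0$, define
$$V(\varepsilon)=\sup_{F\subset X}\big(S(F)-\varepsilon\,\#F\big).$$
This function is nonincreasing.

Let $N$ be a maximal $\delta$-separated subset of $X$. Since $X$ is connected, joining points of $N$ at distance less than $2\delta$ gives a connected graph. Take a spanning tree, and attach each point of $F\subset X$ to a nearest point of $N$. This gives
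$$S(F)\le2\delta(\#N-1)+\delta\,\#F,\tag{5}$$
and hence
$$-\delta\le V(\delta)\le2\delta(\#N-1).\tag{6}$$

**Lemma 5.** Let $T$ be a network containing $F$. Let $Y\subset\ell^\infty$ be finite, $R>0$, and $U=\bigcup_{y\in Y}B(y,R)$. Then
$$S(F)\le|T|-\mu_T(U)+R\,(2\#Y+\#F).$$

*Proof.* We may assume $\#F\ge2$. Subdivide $T$ so that each edge either lies in some $\bar B(y,R)$ or has interior disjoint from $U$. Delete the edges of the first kind. The remaining edges have total length at most $|T|-\mu_T(U)$.

Add a new vertex, a *hub*, at each $y\in Y$. Join it by an edge, a *spoke*, to every old vertex in $\bar B(y,R)$. Each deleted edge can be bypassed by two spokes, so all old vertices lie in one component.

Mark one old vertex for each point of $F$, and take a minimal subtree $T'$ containing the marked vertices. Its leaves are marked, so
$$\sum_{v\in T'}(\deg v-2)_+=\#\{\text{leaves of }T'\}-2\le\#F.$$
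The number of spokes in $T'$ is the sum of the degrees of its hubs, and is therefore at most $2\#Y+\#F$. Each spoke has length at most $R$. ∎

The next lemma is the key estimate. The excess enters it linearly.

**Lemma 6.** Let $0<t\le\rho$, and let $Y\subset\ell^\infty$ be finite and $12\rho$-separated. For each $y\in Y$, let $G_y\subset\bar B(y,\rho)$ be finite with $e(G_y)\ge t$. Put $G=\bigcup_yG_y$. Then for every $F$,
$$S(F\cup G)\ge S(F)+\frac t3\,(\#Y-5\#F).$$

*Proof.* Let $T$ be a tree containing $F\cup G$, and put $\Delta=|T|-S(F)\ge0$. It suffices to show that $\#Y\le5\#F+3\Delta/t$.

Call $\sigma>0$ *regular* for $y$ if it is not the distance from $y$ to any vertex or edge of $T$. This excludes finitely many values. The distance to $y$ is convex along each edge. So for regular $\sigma$, each edge meets the sphere $\partial B(y,\sigma)$ at most twice, and crosses it at each meeting. Let $n_y(\sigma)$ be the total number of crossings. Since the distance to $y$ is 1-Lipschitz,
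$$\int_0^{6\rho}n_y(\sigma)\,d\sigma\le\mu_T(B(y,6\rho)).\tag{7}$$

The balls $B(y,6\rho)$ are disjoint. Partition $Y$ into three sets.

- $Y_0$ consists of those $y$ for which $B(y,6\rho)$ meets $F$.
- $Y_1$ consists of those $y\notin Y_0$ that have a regular $\sigma_y\in(\frac32\rho,6\rho)$ with $n_y(\sigma_y)\le2$.
- $Y_2$ consists of the remaining points.

Clearly $\#Y_0\le\#F$.

For $y\in Y_1$, subdivide $T$ at its crossings of $\partial B(y,\sigma_y)$. Let $T_y$ be the part of $T$ in $\bar B(y,\sigma_y)$. This forest contains $G_y$ and no point of $F$. It is attached to the rest of $T$ only at the crossing vertices, and each of its components contains a crossing vertex. There are two cases.

- Some component contains two crossing vertices $p,q$. Then it is all of $T_y$. Replace it by the single edge $pq$. By (4), this saves length at least $t/2$.
- Every component contains exactly one crossing vertex. Delete all of $T_y$ except the crossing vertices. A component meeting $G_y$ has length at least $\sigma_y-\rho\ge\rho/2$, so this also saves at least $t/2$.

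These operations take place in disjoint balls. Performing all of them leaves a network containing $F$. Thus $\#Y_1\le2\Delta/t$.

For $y\in Y_2$, (7) gives $\mu_T(B(y,6\rho))\ge\frac{27}2\rho$. Lemma 5, applied to $Y_2$ with $R=6\rho$, gives
$$\tfrac{27}2\rho\,\#Y_2\le\Delta+12\rho\,\#Y_2+6\rho\,\#F.$$
Hence $\#Y_2\le4\#F+\Delta/t$. Adding the three bounds completes the proof. ∎

## 4. The lower bounds in Theorem 1

We first record two constructions, which are also used in Section 7.

**Localization.** Let $X$ be a continuum, $x_0\in X$ and $0<R<\frac12\operatorname{diam}X$. Put
$$\phi(y)=(R-|y-x_0|)_+,\qquad d^*(y,z)=\min\{|y-z|,\ \phi(y)+\phi(z)\}.$$
Since $\phi$ is 1-Lipschitz, $d^*$ is a pseudometric on $X$. Its metric quotient is $X^*=B_X(x_0,R)\cup\{o\}$, where $o$ represents the nonempty set $X\setminus B_X(x_0,R)$. The quotient map is 1-Lipschitz, so $X^*$ is a continuum. Also $d^*(y,o)=\phi(y)$, and in particular $d^*(x_0,o)=R$. We have the following two facts.

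**(L1)** If $d^*(y,o)\ge2\rho$, then the quotient map is isometric on $\bar B_X(y,\rho)$, because $\phi\ge\rho$ there.

**(L2)** If $N\ni o$ is $\delta$-separated in $X^*$, then $N\setminus\{o\}$ is a $\delta$-separated subset of $\bar B_X(x_0,R-\delta)$.

When working in $X^*$, we embed it isometrically in its own copy of $\ell^\infty$.

**Cantor construction.** Fix $\gamma\in(0,1/3)$ and a closed ball in $X$ of radius $R_0$. In each ball $\bar B_X(x,R)$ already constructed, suppose we choose a nonempty $3\gamma R$-separated set $Q\subset\bar B_X(x,R-3\gamma R)$. The children of this ball are the balls $\bar B_X(q,\gamma R)$ with $q\in Q$.

Dividing mass equally among children defines a probability measure $\nu$ on a compact limit set $\mathcal C\subset X$. For $x\in\mathcal C$, let $B_m(x)$ be the ball of generation $m$ containing $x$. Distinct balls of that generation are at distance at least $\gamma^mR_0$, so $\nu(B(x,\gamma^mR_0))\le\nu(B_m(x))$. The mass distribution principle gives
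$$\dim X\ge\inf_{x\in\mathcal C}\ \liminf_{m\to\infty}\frac{\log\nu(B_m(x))}{m\log\gamma}.\tag{8}$$

**Proposition 7.** Let $X$ be a continuum, $k\ge3$ and $0<\lambda\le1$. If $b_k(x,r)>\lambda$ for all $x\in X$ and $0<r<r_0$, then
$$\dim X\ge\alpha:=1+\frac{\log(1+\lambda/144)}{\log(12k)}\ge1+\frac{\lambda}{145\log(12k)}.$$

*Proof.* Fix $x_0\in X$ and $0<R<\min\{r_0,\frac12\operatorname{diam}X\}$. Let $V$ be the functional of the localized space $X^*$. We claim that
$$V\Big(\frac{\varepsilon}{12k}\Big)\ge\Big(1+\frac\lambda{144}\Big)V(\varepsilon)\qquad(0<\varepsilon\le\lambda R/4).\tag{9}$$

Put $t=\varepsilon/2$ and $\rho=t/\lambda\le R/8$. Take a maximal $12\rho$-separated set $N\subset X^*$ containing $o$, and put $m=\#N-1$. By (L1), for each $y\in N\setminus\{o\}$ there is a set $G_y\subset\bar B_{X^*}(y,\rho)$ with $\#G_y\le k$ and $e(G_y)>t$. Let $G$ be their union.

For any $F\subset X^*$, Lemma 6 gives
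$$V\Big(\frac t{6k}\Big)\ge S(F\cup G)-\frac t{6k}(\#F+km)\ge S(F)+\frac{tm}6-\Big(\frac53+\frac1{18}\Big)t\,\#F.$$
By (5), $S(F)\le24\rho m+12\rho\,\#F$, so
$$\frac{tm}6\ge\frac\lambda{144}S(F)-\frac t{12}\#F.$$
Since $\frac53+\frac1{18}+\frac1{12}<2$, we obtain
$$V\Big(\frac t{6k}\Big)\ge\Big(1+\frac\lambda{144}\Big)\big(S(F)-2t\,\#F\big).$$
Taking the supremum over $F$ proves (9).

Let $\varepsilon_j=(12k)^{-j}\lambda R/4$. The set $F=\{x_0,o\}$ shows that $V(\varepsilon_0)\ge R/2$. By (9), $V(\varepsilon_j)\ge(1+\lambda/144)^jR/2$. By (6) and (L2), the ball $\bar B_X(x_0,R-\varepsilon_j)$ therefore contains an $\varepsilon_j$-separated set of cardinality at least
$$\frac{V(\varepsilon_j)}{2\varepsilon_j}\ge(12k)^{j\alpha}.$$

This holds for all $x_0$ and all small $R$. Apply (8) with $\gamma=\lambda(12k)^{-j}/12$ to get
$$\dim X\ge\frac{j\alpha\log(12k)}{j\log(12k)+\log(12/\lambda)}.$$
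Now let $j\to\infty$. The last inequality in the statement follows from $\log(1+u)\ge u/(1+u)$. ∎

**Proof of Theorem 1(a) and (b).** Combine Lemma 4 with Proposition 7. For (a), take $k=4$ and $\lambda=\beta/6$, and note that $870\log48<3400$. For (b), take $\lambda=\beta/4$ and $k=\lceil12/\beta\rceil+1$, so that $12k\le168/\beta$. ∎

## 5. Sharpness: proof of Theorem 1(c)

For small $\varepsilon>0$, let $X$ be $[0,1]$ with the metric $d(u,v)=|u-v|^{1-\varepsilon}$, embedded isometrically in $\ell^\infty$ in any way. Then
$$\dim X=\frac1{1-\varepsilon}\le1+2\varepsilon.$$
For $r<1/2$, each ball $B_X(x,r)$ contains an open interval $J$ of Euclidean length $r^{1/(1-\varepsilon)}$. The denominators in the definitions of $\beta'$ and $\hat\beta$ are at most $2r$.

**The quantity $\beta'$.** Triples $G$ of equally spaced points in $J$ have $e(G)$ arbitrarily close to $(2^\varepsilon-1)r$. If a curve $s$ passes within $h$ of each point of $G$, then
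$$e(G)\le\ell(s)-|s(0)-s(1)|+6h.$$
Hence $\beta'(x,r)\ge(2^\varepsilon-1)/12>\varepsilon/18$. With $\beta=\varepsilon/18$, the hypothesis of (a) holds and $\dim X\le1+36\beta$.

**The quantity $\hat\beta$.** Take a sequence in $B_X(x,r)$ with excess $E$, and let $h$ be the supremum in the definition of $\hat\beta$. Put $n=\lceil\varepsilon^{-1/2}\rceil$. Divide $J$ into $2n+1$ intervals of equal Euclidean length $w$, so that $w^{1-\varepsilon}\ge r/(2n+1)$.

If one of these intervals contains no term of the sequence, its midpoint shows that $h\ge r/(4n+2)$. Otherwise, choose a subsequence consisting of one term from each odd-numbered interval.

If this subsequence is not monotone, it has consecutive terms $u,v,u'$ with $v$ not between $u$ and $u'$. Then $d(u,u')\le\max\{d(u,v),d(v,u')\}$, so $E\ge w^{1-\varepsilon}\ge r/(2n+1)$.

If it is monotone, its Euclidean gaps are at most $3w$, and their sum is some $g\ge(2n-1)w$. Then
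$$E\ge g(3w)^{-\varepsilon}-g^{1-\varepsilon}\ge\frac r2\,\varepsilon\log\frac{2n-1}3.$$

In all cases $E+h$ is at least an absolute constant times $r\varepsilon\log(1/\varepsilon)$. So the hypothesis of (b) holds with $\beta=c\,\varepsilon\log(1/\varepsilon)$ for an absolute $c>0$, while
$$\dim X\le1+2\varepsilon\le1+\frac{C\beta}{\log(1/\beta)}.\qquad∎$$

## 6. Proof of Theorem 3

Write $\mathcal L=\mathcal H^1(X)$. Let $N\subset X$ be $\delta$-separated with at least two points. The balls $B_X(z,\delta/2)$, $z\in N$, are disjoint. Each has measure at least $\delta/2$, since the distance to $z$ maps it onto $[0,\delta/2)$. Thus $\#N\le2\mathcal L/\delta$.

It follows that $X$ is totally bounded, and (6) gives $V\le4\mathcal L$. Letting $\varepsilon\to0$ in the definition of $V$ gives $S(G)\le4\mathcal L$ for all finite $G\subset X$. By (4), $e(G)\le8\mathcal L$.

Let
$$Z_n=\{x\in X_n:b_k(x,A2^{-n})>\lambda\},\qquad t_n=\lambda A2^{-n}.$$
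Fix $n$ with $Z_n\ne\emptyset$. Write $Z=Z_n$, $r=2^{-n}$, $\rho=Ar$ and $t=t_n$. Let $Y$ be a maximal $12\rho$-separated subset of $Z$. For $y\in Y$, choose $G_y\subset\bar B_X(y,\rho)$ with $\#G_y\le k$ and $e(G_y)>t$. Put $G=Z\cup\bigcup_yG_y$, so that $\#G\le2k\,\#Z$.

Given $F\subset X$, put $\Delta=S(F\cup G)-S(F)$. Lemma 6 and the monotonicity of $S$ give
$$\#Y\le5\#F+3\Delta/t.$$
If $\#Z\ge2$, every network containing $F\cup G$ has length at least $r/2$ in each of the disjoint balls $B(z,r/2)$, $z\in Z$. These balls lie in $\bigcup_{y\in Y}B(y,13\rho)$. Lemma 5 therefore gives
$$\tfrac r2\,\#Z\le\Delta+13\rho\,(2\#Y+\#F).$$
Combining the last two inequalities and using $t\le\rho$, we get
$$\#Z\le300A\,(\#F+\Delta/t).$$
This also holds trivially when $\#Z=1$. Consequently,
$$V\Big(\frac t{1200Ak}\Big)\ge S(F)+\Delta-\frac{t\,(\#F+2k\,\#Z)}{1200Ak}\ge S(F)-2t\,\#F+\frac{t\,\#Z}{600A}.$$

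Take the supremum over $F$, and put $J=\lceil\log_2(2400Ak)\rceil$. Since $V$ is nonincreasing,
$$\frac{\lambda}{600}\,2^{-n}\#Z_n\le V(2t_{n+J})-V(2t_n).\tag{10}$$
This holds for empty $Z_n$ as well.

If $Z_n\ne\emptyset$, then $t_n<8\mathcal L$. So unless all $Z_n$ are empty, there is a least $n_0$ with $Z_{n_0}\ne\emptyset$. For $n\ge n_0$, we have $-16\mathcal L\le V(2t_n)\le4\mathcal L$. The sum of (10) over $n\ge n_0$ telescopes and is at most $20J\mathcal L$. This proves (1).

Finally, $b_3\le2$, and for $k=3$ inequality (1) extends to $\lambda\le2$ after doubling $C$. Multiply it by $\frac p2\lambda^{p/2-1}$ and integrate over $(0,2)$. The integral converges for $p>2$, which proves (2). ∎

## 7. Proof of Theorem 2

Fix $k\ge3$ and $0<\lambda\le1$. Call an integer $n$ *wiggly at $x$* if $b_k(x,2^{-n})>\lambda$. Put
$$\eta=\frac\lambda{36k}\le\frac1{108},\qquad K=\Big\lceil\frac{C_0\log k}\lambda\Big\rceil,$$
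where $C_0$ is a large absolute constant chosen below. By Lemma 4, Theorem 2 follows from the next proposition.

**Proposition 8.** If the wiggly integers have lower density at least $\theta$ at every point of a continuum $X$, then $\dim X\ge1+\theta/K$.

The main step holds in every continuum. It finds a separated set whose size doubles for every $K$ wiggly scales that its points encounter.

**Lemma 9.** Let $x_0\in X$, and let $a$ and $L\ge1$ be integers with $R=2^{-a}<\frac12\operatorname{diam}X$. Put $\delta=\eta2^{-L-1}R$. There are an integer $j\ge0$ and a $\delta$-separated set $Q\subset\bar B_X(x_0,R-\delta)$ such that:

- $\#Q\ge2^{L+j}$;
- at each point of $X$ within $\delta$ of $Q$, at most $(j+1)K+1$ of the integers $a+1,\dots,a+L$ are wiggly.

*Proof.* Rescale so that $a=0$ and $R=1$. We work in the localized space $X^*$ and write $d$ for its metric.

**Step 1: stopping scales.** For $1\le n\le L$, let $W_n\subset X^*$ be the image of the set of points of $X$ at which $n$ is wiggly. Put
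$$\psi_n=\big(1-2^n\operatorname{dist}(\cdot,W_n)\big)_+,\qquad\Psi_n=\psi_1+\dots+\psi_n,\qquad\Psi_0=0,$$
with $\psi_n=0$ if $W_n$ is empty. Then $\Psi_n$ is $2^{n+1}$-Lipschitz. For $j\ge0$, define
$$\tau_j(x)=\min\{2^{-n}+d(x,y):0\le n\le L,\ y\in X^*,\ \Psi_n(y)\le jK\}.$$
This function is 1-Lipschitz, and $2^{-L}\le\tau_j\le1$. For $0\le n\le L$,
$$\Psi_n(x)\le jK\ \Longrightarrow\ \tau_j(x)\le2^{-n}\ \Longrightarrow\ \Psi_n(x)\le jK+2.\tag{11}$$
The first implication is immediate. For the second, a minimizing pair $(n',y)$ has $n'\ge n$ and $d(x,y)\le2^{-n}$, so $\Psi_n(x)\le\Psi_{n'}(y)+2$.

**Step 2: approximating sets of finite length.** Choose a maximal set $P_j\subset X^*$ whose distinct points satisfy $d(p,q)\ge\eta(\tau_j(p)+\tau_j(q))$. Put
$$\Lambda_j=\sum_{p\in P_j}\eta\,\tau_j(p).$$
The sets $P_j$ are uniformly separated and $X^*$ is compact, so $\sup_j\Lambda_j<\infty$.

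By maximality and the Lipschitz bound, every $x\in X^*$ has a point $p\in P_j$ with
$$d(x,p)<3\eta\min\{\tau_j(x),\tau_j(p)\}.\tag{12}$$
Thus the balls $B_{X^*}(p,3\eta\tau_j(p))$ cover $X^*$. Since $X^*$ is connected with diameter at least 1, we get $\Lambda_j\ge1/6$.

The intersection graph of this cover is connected, and adjacent centers satisfy $d(p,q)\le7\eta\min\{\tau_j(p),\tau_j(q)\}$. Draw a rooted spanning tree with segments, and charge each edge to its endpoint farther from the root. This gives a connected set $\Gamma_j\subset\ell^\infty$ containing $P_j$, with $\mathcal H^1(\Gamma_j)\le7\Lambda_j$.

**Step 3: counting wiggly balls.** Fix $j$. For $1\le n\le L$, let $Y_n$ be a maximal $2^{2-n}$-separated subset of
$$\{z\in W_n:\tau_{j+1}(z)\le2^{1-n}\}.$$
At most one point of $Y_n$ is at distance less than $2^{1-n}$ from $o$. For every other $z\in Y_n$, (L1) provides a set $G\subset\bar B_{X^*}(z,2^{-n})$ with $\#G\le k$ and $e(G)>\lambda2^{-n}$.

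On this ball $\tau_{j+1}\le3\cdot2^{-n}$. By (12), we can move $z$ and each point of $G$ into $P_{j+1}$ by at most $9\eta2^{-n}$. Call the results $z'$ and $G'$. Lift an optimal ordering of $G'$ to $G$, listing points with the same image consecutively. The excess involves at most $k$ distances, so
$$e(G')\ge e(G)-18k\eta2^{-n}>\tfrac12\lambda2^{-n}.$$

Since $G'\subset\bar B(z',2^{1-n})$, we have $b_k(z',2^{1-n})>\lambda/4$ in the space $\Gamma_{j+1}$. For fixed $n$, the points $z'$ are distinct and $2^{-n}$-separated. Apply Theorem 3 to $\Gamma_{j+1}$ with $A=2$. The exceptional points near $o$ contribute at most $\sum_{n\ge1}2^{-n}\le6\Lambda_{j+1}$. We obtain
$$\sum_{n=1}^L2^{-n}\#Y_n\le\frac{C_1\log k}\lambda\,\Lambda_{j+1},\tag{13}$$
where $C_1$ is absolute and independent of $C_0$.

**Step 4: a recursion.** Let $Q_j$ be a maximal $\delta$-separated subset of $\{o\}\cup\{\Psi_L\le(j+1)K\}$ containing $o$. We claim that
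$$\Lambda_j\le4\delta\,\#Q_j+\tfrac14\Lambda_{j+1}.\tag{14}$$

For $p\in P_j$, put $\rho_p=\eta\tau_j(p)/2\ge\delta$ and $U_p=B_{X^*}(p,2\rho_p)$. The sets $U_p$ are disjoint. Given $u\in(0,\rho_p)$, use connectedness to choose $x\in X^*$ with $d(p,x)=u$.

If $\Psi_L(x)\le(j+1)K$, some $q\in Q_j$ has $d(x,q)<\delta$. Then $q\in U_p$ and $|d(p,q)-u|<\delta$.

Suppose instead that $\Psi_L(x)>(j+1)K$. For each integer $v$ with $jK+2\le v<(j+1)K$, take the first $n$ with $\Psi_n(x)>v$. Since $0\le\psi_n\le1$, these $K-2$ indices are distinct. Each satisfies $\psi_n(x)>0$ and $jK+2<\Psi_n(x)\le(j+1)K$. By (11),
$$\tau_{j+1}(x)\le2^{-n}<\tau_j(x)\le2\tau_j(p).$$
As $\psi_n(x)>0$, some $z\in W_n$ has $d(x,z)<2^{-n}$. Then $\tau_{j+1}(z)\le2^{1-n}$, so some $y\in Y_n$ has $d(x,y)<5\cdot2^{-n}$.

Because $2^{-n}<2\tau_j(p)$, at most $1+\log_2(20/\eta)$ of these indices have $5\cdot2^{-n}>\rho_p$. Since $20/\eta=720k/\lambda$, at least $K/2$ indices remain if the absolute constant $C_0$ is large. For each remaining index, $y\in U_p$ and $|d(p,y)-u|<5\cdot2^{-n}$.

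In either case,
$$1\le\sum_{q\in Q_j\cap U_p}\mathbf 1_{\{|d(p,q)-u|<\delta\}}+\frac2K\sum_{n=1}^L\ \sum_{y\in Y_n\cap U_p}\mathbf 1_{\{|d(p,y)-u|<5\cdot2^{-n}\}}.$$
Integrate over $u\in(0,\rho_p)$ and sum over $p$ to get
$$\frac{\Lambda_j}2\le2\delta\,\#Q_j+\frac{20}K\sum_{n=1}^L2^{-n}\#Y_n.$$
By (13), this proves (14) once $C_0\ge160C_1$.

**Step 5: conclusion.** Since the $\Lambda_j$ are bounded, iterating (14) gives
$$\frac16\le\Lambda_0\le4\delta\sum_{j\ge0}4^{-j}\#Q_j.$$
So some $j$ has $4\delta\,\#Q_j\ge2^j/12$. For this $j$,
$$\#Q_j\ge\frac{2^{L+j}}{24\eta}\ge2^{L+j}+1.$$
Take $Q=Q_j\setminus\{o\}$. By (L2), it has the required separation and location. If $x\in X$ is within $\delta$ of $Q$, the number of integers in $[1,L]$ that are wiggly at $x$ is at most
$$\Psi_L(x)\le(j+1)K+2^{L+1}\delta\le(j+1)K+1.\qquad∎$$

**Proof of Proposition 8.** Fix an integer $L_0$ with $2^{-L_0}\le\eta/6$. Given $L\ge1$, put $M=L+L_0$ and $\gamma=2^{-M}$. Then $3\gamma R\le\delta$ in Lemma 9. We may therefore use its sets $Q$ in the Cantor construction, starting from a ball of radius $2^{-a}<\frac12\operatorname{diam}X$.

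Let $x\in\mathcal C$. Let $j_i$ be the integer that Lemma 9 supplies for the ball $B_{i-1}(x)$. Let $w_i$ be the number of integers in $(a+(i-1)M,\ a+iM]$ that are wiggly at $x$. The lemma gives
$$w_i\le(j_i+1)K+1+L_0.$$
Thus $j_i\ge w_i/K-C_2$, where $C_2=1+(1+L_0)/K$ does not depend on $L$. It follows that
$$-\log_2\nu(B_m(x))\ge\sum_{i=1}^m(L+j_i)\ge m(L-C_2)+\frac1K\sum_{i=1}^mw_i.$$
By hypothesis, $\liminf_m(mM)^{-1}\sum_{i\le m}w_i\ge\theta$. So (8) yields
$$\dim X\ge\frac{L-C_2}{L+L_0}+\frac\theta K.$$
Letting $L\to\infty$ proves Proposition 8, and with it Theorem 2. ∎
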